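\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{demo}{\noindent{\sl Proof}.\ }{\hfill$\square$\bigskip}
\newtheorem{stheorem}{Theorem}[subsection]
\newtheorem{sprop}[stheorem]{Proposition}
\newtheorem{slemma}[stheorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}
\def\cO{{\cal O}}
\def\cF{{\cal F}}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gp{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Harmonic Maps and Martingales in Compact Symmetric Spaces:\\
the Optimal Domain of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\small\bf Abstract}
\begin{center}
\begin{minipage}[c]{330pt}
{\small In a regular geodesic ball, harmonic maps are determined by their
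boundary values and martingales by their terminal values. For Grassmann
manifolds, Jost and Xin found a convex set which is much larger than such
a ball. We prove that both uniqueness theorems hold on this set. More
generally, they hold in every simply connected compact symmetric space up
to half way to the conjugate locus in each direction, and this domain is
optimal. We use a two-point function built from holomorphic discs, and
the submartingale method of Blache \cite{B2} to allow a drift.}
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Setting of the problem}

Let $B$ be a compact subset of a Riemannian manifold $M$. Must two
$B$-valued harmonic maps with the same boundary values coincide? Must two
$B$-valued martingales with the same terminal value coincide? The second
question is the probabilistic form of the first, because harmonic maps
send Brownian motions to martingales.

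The classical answer concerns regular geodesic balls. These are the balls
which avoid the cut locus of their center and have radius less than
$\pi/(2\sqrt\kappa)$, where $\kappa$ bounds the sectional curvatures from
above. In such a ball, Hildebrandt, Kaul and Widman \cite{HKW} proved
existence and regularity of harmonic maps, and J\"ager and Kaul \cite{JK}
proved uniqueness. Kendall \cite{K1,K2} and Picard \cite{P} treated
martingales. Blache \cite{B1,B2} treated backward stochastic differential
equations (BSDEs), that is, martingales with a drift. The theorem of
J\"ager and Kaul is still the standard tool; see \cite{Li} for a recent use.

The radius $\pi/(2\sqrt\kappa)$ is sharp for spheres, but balls are badly
adapted to symmetric spaces of higher rank. The main example is the
manifold of oriented $n$-planes in $\R^{n+m}$, $m\ge n\ge2$, which is the
target of Gauss maps. Let $\theta_1\ge\dots\ge\theta_n\ge0$ be the angles
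between a plane and a reference plane. The regular balls, used in
\cite{HJW}, fill the set $\sum\theta_i^2<\pi^2/8$. Jost and Xin \cite{JX}
discovered that the set
$$B_G=\{\theta_1+\theta_2<\pi/2\}$$
is still geodesically convex and carries a strictly convex function. It
consists of the graphs of strictly area-decreasing linear maps, and it
contains points at distance close to $\pi\sqrt n/4$ from its center.

Convex functions yield regularity and Bernstein theorems beyond regular
balls \cite{JX,JXY}. They do not yield uniqueness. Indeed, Kendall's
``propeller'' \cite{K3} shows that uniqueness of martingales can fail in a
domain where any two points are joined by exactly one geodesic. What is
needed is a convex function of \emph{two} points which vanishes exactly on
the diagonal; a set carrying one is said to have \emph{convex geometry}.
To our knowledge it has remained open whether the uniqueness theorems
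extend to $B_G$, and no domain beyond the regular balls was known for
irreducible compact symmetric spaces of higher rank. We solve this problem
for all simply connected symmetric spaces of compact type.

To allow a drift we use the method of \cite{B2}, which plays two functions
against each other. A function of one point, with a definite Hessian, gives
an exponential moment for the quadratic variation. This moment then pays
for the lack of convexity of a function of two points. In a regular ball
both functions are trigonometric functions of the distance, and the two
constants just match. On our domain we only have a small exponential
moment, so the lack of convexity has to be made arbitrarily small. The new
observation is that the one-point function, once extended to the
complexification of $M$, \emph{produces} a convex two-point function,
which suffices for harmonic maps and martingales.

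Several ingredients come from elsewhere. The complex domain is the crown
of Akhiezer and Gindikin \cite{AG}. Lemma \ref{hessF} is a geodesic
analogue of a plurisubharmonicity result of Burns, Halverscheid and Hind
\cite{BHH}. Our use of discs is modelled on the Kobayashi metric \cite{Ko}
and on the contraction argument of Earle and Hamilton \cite{EH}. Arnaudon
\cite{A} already used complexifications and convex functions on tangent
bundles to study martingales, with convex geometry as a hypothesis.

Section \ref{s2} contains the geometric estimates. In Section \ref{s3} we
build the two-point function and the submartingale. Section \ref{s4} proves
optimality, and Section \ref{s5} deals with martingales and harmonic maps.

\subsection{Notations and hypotheses}

From now on $M$ is a simply connected Riemannian symmetric space of compact
type, with distance $\delta$, curvature tensor $R$ and base point $o$. We
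write $K$ for the connected isotropy group of $o$. For $v\in T_oM$, let
$\|v\|_*^2$ be the largest eigenvalue of $y\mapsto R(y,v)v$. This defines a
$K$-invariant norm, and the first conjugate point on the geodesic
$\exp_o(tv)$ occurs at $t=\pi/\|v\|_*$. Our domain is
$$\cO=\exp_o\{v\in T_oM:\ \|v\|_*<\pi/2\}.$$
The regular balls centered at $o$ fill the largest ball inscribed in $\cO$.
This ball equals $\cO$ only in rank one. For the Grassmann manifold above,
$\|v\|_*=\theta_1+\theta_2$ and $\cO=B_G$. For $SU(n)$, $\cO$ is the set of
the $e^{iA}$, where $A$ is Hermitian and traceless and its spectrum has
diameter less than $\pi$.

A function on an open subset of a manifold with a connection is
\emph{convex} if it is convex along every geodesic segment lying in that
subset. Products carry the product connection. We write
$\Psi\approx\delta^p$ if $C^{-1}\delta^p\le\Psi\le C\delta^p$. The value of
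$C$ may change from line to line, while numbered constants are fixed.

Martingales are continuous and are defined on an arbitrary filtered
probability space; see \cite{Em}. If this space carries a multidimensional
Brownian motion $W$, we also consider the BSDE of \cite{B1,B2}. In normal
coordinates on $\cO$ it reads
\begin{equation}\label{bsde}
dX_t=Z_t\,dW_t+\Big(-\tfrac12\Gamma(X_t)(Z_t,Z_t)+f(t,X_t,Z_t)\Big)dt,
\qquad X_T=U.
\end{equation}
Here $\Gamma$ denotes the Christoffel symbols, and a bilinear form evaluated
on a matrix is summed over its columns. A solution consists of a continuous
adapted $X$ and a progressive $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s. The
drift $f$ is progressive and satisfies $|f(t,x,0)|\le L$ and
\begin{equation}\label{lip}
|f(t,x,z)-f(t,x',z')|\le L\big(|x-x'|(1+|z|+|z'|)+|z-z'|\big).
\end{equation}

\subsection{The main result}

\begin{stheorem}\label{main}
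Let $B$ be a compact subset of $\cO$. There are an even integer $p\ge2$ and
an open neighbourhood $O$ of $B$ with the following properties.

(i) There is a convex function $\Psi$ on $O\times O$ with
$\Psi\approx\delta^p$.

(ii) Any two $B$-valued martingales satisfy
$$\delta^p(X_t,X'_t)\le C\,\E[\delta^p(X_T,X'_T)\mid\cF_t].$$

(iii) Let $N$ be a compact connected Riemannian manifold with nonempty
smooth boundary. Any two weakly harmonic maps $u,u'\in W^{1,2}(N,B)$ satisfy
$$\|\delta(u,u')\|_{L^\infty(N)}\le C\,\|\delta(u,u')\|_{L^\infty(\partial N)}.$$

(iv) Any two $B$-valued solutions of \eqref{bsde}, with terminal values $U$
and $U'$, satisfy
$$\delta^{2p}(X_t,X'_t)\le C\,\E[\delta^{2p}(U,U')\mid\cF_t].$$

\noindent The constant $C$ depends only on $B$, and in (iv) also on $L$
and $T$.
\end{stheorem}

In particular, uniqueness holds for each of the three problems. The next
theorem shows that not even one boundary orbit can be added to $\cO$ in a
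convex way.

\begin{stheorem}\label{sharp}
Let ${\cal C}\subset T_oM$ be a $K$-invariant convex set containing a vector
$v$ with $\|v\|_*\ge\pi/2$. Then $\exp_o{\cal C}$ contains two distinct
geodesics with the same endpoints. Consequently, uniqueness fails in
$\exp_o{\cal C}$ both for harmonic maps and for martingales.
\end{stheorem}

\section{Preliminary estimates}\label{s2}

\subsection{The complexified space}

We refer to \cite{H} for standard facts on symmetric spaces. Write
$M=G_c/K$, where $G_c$ is compact, semisimple and simply connected. Its Lie
algebra is $\gk\oplus i\gp$, where $\gg=\gk\oplus\gp$ is the Cartan
decomposition of the noncompact dual, with involution $\theta$. We give
$\gg$ the inner product
$\langle x,y\rangle=-\Tr(\ad x\ad\theta y)$. Then $\ad x$ is symmetric for
$x\in\gp$ and skew-symmetric for $x\in\gk$. Under the identification
$T_oM=i\gp$, the norm $\|iH\|_*$ is the operator norm $\|\ad H\|$. Put
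$$\omega=\{H\in\gp:\ \|\ad H\|<\pi/2\}.$$

Let $G_\C$ be the complexification of $G_c$, and let $G$ and $K_\C$ be its
connected subgroups with Lie algebras $\gg$ and $\gk_\C$. The complex
manifold $M_\C=G_\C/K_\C$ has a canonical connection, which is holomorphic,
torsion-free, complete and $G_\C$-invariant. The space $M=G_c\,o$ is totally
geodesic in $M_\C$, and the induced connection is its Levi-Civita
connection. For $z=b\,o$ with $b\in G_\C$, put $\gk_z=\Ad_b\gk_\C$ and
$\gp_z=\Ad_b\gp_\C$. The geodesics starting from $z$ are the curves
$\exp(tS)z$ with $S\in\gp_z$, and $S\in\gp_{\exp(tS)z}$ for every $t$.

We use the following theorem of Akhiezer and Gindikin \cite{AG}: \emph{the
map
$$(v,H)\mapsto\exp(v)\exp(iH)\,o$$
is a diffeomorphism from $\gp\times\omega$ onto an open subset $\Xi$ of
$M_\C$.} The slice $v=0$ is $\cO$. If $z=g\exp(iH)o$ with $g\in G$ and
$H\in\omega$, then the point $gK$ of $G/K$ and the $K$-orbit of $H$ depend
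only on $z$. We can therefore define two smooth functions on $\Xi$ by
$$F(z)=-\Tr\log\cos(\ad H),\qquad \ell(z)=\sqrt{1+r^2(gK)},$$
where $r$ is the distance to the origin in the nonpositively curved space
$G/K$. The function $F$ plays the role of the cosine of the distance in
\cite{B2}.

We also regard $F$ as a function on $\omega$. There it is nonnegative and
$K$-invariant, and it tends to infinity at the boundary. Moreover
$D^2F\ge{\rm Id}$, because $F$ is the sum of $|H|^2/2$ and of positive
multiples of the convex functions $\Tr(\ad H)^{2k}$, $k\ge2$.

\subsection{The equations of geodesics}

Let $z(t)$ be a geodesic in $\Xi$. Lifting its projection on $G/K$
horizontally, we write $z(t)=g(t)\exp(iH(t))\,o$ with
$\xi:=g^{-1}\dot g\in\gp$. Put
$$\eta=\dot H,\qquad a=\ad H,\qquad \sigma(x)=\frac{\sin x\cos x}{x}.$$
Even functions of $a$ preserve $\gk$ and $\gp$, and odd functions exchange
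them. Define
$$Y_1=\cos^2\!a\;\xi\in\gp,\qquad Y_2=\frac{\sin^2a}{a}\,\eta\in\gk,$$
$$Y_3=\sigma(a)\,\eta\in\gp,\qquad Y_4=\sigma(a)\,a\xi\in\gk.$$

\begin{slemma}\label{ode}
We have $\dot Y_1=[\xi,Y_2]$, $\ \dot Y_3=-[\xi,Y_4]$ and
$\dot Y_4=-[\xi,Y_3]$.
\end{slemma}

\begin{demo}
Let $b=g\exp(iH)$. Then
$b^{-1}\dot b=e^{-ia}\xi+\frac{1-e^{-ia}}{ia}\,i\eta$. The component of this
vector in $\gp_\C$ is
$$w=\cos a\;\xi+i\,\frac{\sin a}{a}\,\eta.$$
Since $z(t)=\exp(tS)z(0)$ with $S\in\gp_{z(t)}$, we have $\Ad_bw=S$, which is
constant. Hence $Y=\Ad_{g^{-1}}S=e^{ia}w$ satisfies $\dot Y=-[\xi,Y]$.
Expanding $e^{ia}w$ gives $Y=Y_1-Y_2+i(Y_3+Y_4)$. The three equations are
the components of $\dot Y=-[\xi,Y]$ in $\gp$, $i\gp$ and $i\gk$.
\end{demo}

\subsection{Lower bounds on Hessians}

\begin{slemma}\label{hessF}
Along a geodesic in $\Xi$,
$$\ddot F\ge\langle\eta,\sigma(a)\eta\rangle
+\langle a\xi,\sigma(a)a\xi\rangle.$$
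In particular, $\Hess F$ is positive definite on the submanifold $\cO$.
\end{slemma}

\begin{demo}
By $K$-invariance, $[H,\nabla F(H)]=0$ and
\begin{equation}\label{inv}
D^2F\,[k,H]=[k,\nabla F],\qquad k\in\gk.
\end{equation}
Taking $k=ay$ with $y\in\gp$ gives $D^2F\,a^2=(\ad\nabla F)\,a$ on $\gp$.
The right side is symmetric, since its two factors are symmetric and
commute. Therefore $D^2F$ commutes with $a^2$.

Since $a\nabla F=0$, we have
$\dot F=\langle\nabla F,\eta\rangle=\langle\nabla F,Y_3\rangle$.
Lemma \ref{ode} and \eqref{inv} give
\begin{align*}
\ddot F&=\langle D^2F\,\eta,Y_3\rangle-\langle\nabla F,[\xi,Y_4]\rangle
=\langle D^2F\,\eta,Y_3\rangle-\langle[Y_4,\nabla F],\xi\rangle\\
&=\langle D^2F\,\eta,\sigma(a)\eta\rangle
+\langle D^2F\,a^2\sigma(a)\xi,\xi\rangle.
\end{align*}
The operators $\sigma(a)$ and $a^2\sigma(a)$ are nonnegative and commute
with $D^2F\ge{\rm Id}$, which proves the inequality. Along the geodesics of
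$\cO$ we have $\xi=0$, and $\sigma(a)$ is positive definite. This proves the
last assertion.
\end{demo}

The function $F$ is $G$-invariant, so it is neither proper nor strictly
convex on $\Xi$. A small multiple of $\ell$ corrects both defects.

\begin{sprop}\label{hessP}
For every $c>0$ there is $\ep_0\in(0,1)$ such that the function
$P=F+\ep_0\ell$ has a positive definite Hessian on $\{F\le c\}\subset\Xi$.
\end{sprop}

\begin{demo}
On $\{F\le c\}$, the norm $\|a\|$ stays below a constant smaller than
$\pi/2$. In this proof the constants depend only on $c$ and $M$. Put
$Q=|\eta|^2+|a\xi|^2$. Lemma \ref{hessF} gives $\ddot F\ge Q/C$, and clearly
$|Y_2|+|Y_3|+|Y_4|\le C\sqrt Q$.

We read tangent vectors of $G/K$ in the frame $g(t)$, which is parallel. Let
$v\in\gp$ be the gradient of $r^2/2$, so that $|v|=r$. The gradient of
$\sqrt{1+r^2}$ is $n=v/\ell$, and $|n|\le1$. The Hessian of $r^2/2$ is
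$\ad v\coth\ad v$. Therefore
\begin{align*}
\ddot\ell&=\frac1\ell\langle\xi,(\ad v\coth\ad v)\,\xi\rangle
-\frac{\langle v,\xi\rangle^2}{\ell^3}+\langle n,\dot\xi\rangle\\
&\ge\frac1\ell\langle\xi,(\ad v\coth\ad v-1)\,\xi\rangle
+\frac{|\xi|^2}{\ell^3}+\langle n,\dot\xi\rangle.
\end{align*}
Since $x\coth x-1\ge x^2/(C(1+|x|))$ and $\|\ad v\|\le r$, we obtain
\begin{equation}\label{l1}
\ddot\ell\ge\frac1C\,|[\xi,n]|^2+\frac{|\xi|^2}{\ell^3}
+\langle n,\dot\xi\rangle.
\end{equation}

It remains to estimate the last term. We have $\xi=Y_1+\tan a\;Y_4$, so
Lemma \ref{ode} gives
$$\dot\xi=[\xi,Y_2]+\Big(\frac{d}{dt}\tan a\Big)Y_4-\tan a\;[\xi,Y_3].$$
The operators $\ad\xi$ and $\tan a$ are symmetric, hence
$$\langle n,\dot\xi\rangle=\langle[\xi,n],Y_2\rangle
+\Big\langle n,\Big(\frac{d}{dt}\tan a\Big)Y_4\Big\rangle
-\big\langle\tan a\,[\xi,n]+[\ad\xi,\tan a]\,n,\;Y_3\big\rangle.$$
The power series of the tangent shows that
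$$\Big\|\frac{d}{dt}\tan a\Big\|\le C|\eta|,\qquad
\|[\ad\xi,\tan a]\|\le C\|[\ad\xi,a]\|\le C|a\xi|.$$
Thus $|\langle n,\dot\xi\rangle|\le C(|[\xi,n]|\sqrt Q+Q)$. Together with
\eqref{l1}, this yields $\ddot\ell\ge|\xi|^2/\ell^3-CQ$. For $\ep_0$ small we
conclude that $\ddot P\ge\ep_0|\xi|^2/\ell^3+Q/C$, which is positive unless
$\xi=\eta=0$.
\end{demo}

\subsection{Geodesics in a sublevel set}\label{sub}

Fix the compact set $B\subset\cO$ and a number $c>3+\max_BF$, and let $P$ be
given by Proposition \ref{hessP}. Put
$$D=\{P<c\},\qquad D_0=\{P<c-2\},\qquad O=\cO\cap D_0.$$
Then $B\subset O$, because $P=F+\ep_0$ on $\cO$. The set $\{P\le c\}$ is
compact, and $\Hess P$ is positive definite on it. The set $D$ is
star-shaped in the coordinates $(v,H)$, hence simply connected. We fix an
auxiliary Hermitian metric $|\cdot|$ on $M_\C$, with distance $d$.

If $\phi$ is a holomorphic curve in $D$, with parameter $x+iy$, then
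$\nabla_x\phi_x+\nabla_y\phi_y=0$, because the connection is holomorphic and
torsion-free. Consequently
\begin{equation}\label{psh}
\Delta(P\circ\phi)=\Hess P(\phi_x,\phi_x)+\Hess P(\phi_y,\phi_y)
\ge|\phi'|^2/C.
\end{equation}

\begin{slemma}\label{speed}
There is $C_0$ such that every geodesic $\gamma:[0,\tau]\to D$ satisfies
$\tau|\dot\gamma(0)|\le C_0$ and $\tau|\dot\gamma(\tau)|\le C_0$.
\end{slemma}

\begin{demo}
By scaling and time reversal, it is enough to bound $|\dot\gamma(0)|$ when
$\tau=1$ and $\gamma$ is not constant. The geodesic equation gives
$\big|\frac{d}{dt}|\dot\gamma|\big|\le C|\dot\gamma|^2$, so
$|\dot\gamma(t)|^{-1}\le|\dot\gamma(0)|^{-1}+Ct$. Since $0\le P\le c$, an
integration by parts gives
$$2c\ge\int_0^1t(1-t)(P\circ\gamma)''\,dt
\ge\frac1C\int_0^1\frac{t(1-t)\,dt}{(|\dot\gamma(0)|^{-1}+Ct)^2}.$$
The last integral tends to infinity with $|\dot\gamma(0)|$.
\end{demo}

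\begin{sprop}\label{geod}
Any two points $x,y\in D$ are joined by exactly one geodesic
$t\mapsto m_t(x,y)=\exp_x(t\log_xy)$, $0\le t\le1$, lying in $D$. Its
endpoints are not conjugate, and $\log_xy$ and $m_t(x,y)$ are holomorphic
in $(x,y)$.
\end{sprop}

\begin{demo}
Let ${\cal G}$ be the set of the $(z,w)\in TM_\C$ such that $\exp_z(tw)\in D$
for $0\le t\le1$. It is open and connected. We must show that the
holomorphic map
$${\cal E}:{\cal G}\to D\times D,\qquad {\cal E}(z,w)=(z,\exp_zw),$$
is biholomorphic. Since $D\times D$ is simply connected, it suffices to
prove that ${\cal E}$ is proper and that its differential is invertible.

By convexity of $P$, a geodesic in $D$ whose endpoints belong to the compact
set $\{P\le c'\}$, $c'<c$, stays in this set. With Lemma \ref{speed}, this
shows that ${\cal E}$ is proper.

Suppose that the differential is singular at a point of ${\cal G}$, and let
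$\gamma(t)=\exp(tS)z$, $S\in\gp_z$, be the corresponding geodesic. Up to an
isomorphism, the differential of $\exp_z$ is the operator
$\sinh(\ad S)/\ad S$ on $\gp_z$. So there are an integer $j\ge1$ and a
nonzero $e\in\gp_z$ with $(\ad S)^2e=-j^2\pi^2e$. As in Bott and Samelson
\cite{BS}, consider $k=[S,e]\in\gk_z$. We have
$$e^{-t\ad S}k=\cos(j\pi t)\,k+j\pi\sin(j\pi t)\,e.$$
Thus the vector field induced by $k$ vanishes at $\gamma(0)$ and
$\gamma(1)$, but not at $\gamma(t_0)$, where $t_0=1/(2j)$.

The geodesics $\gamma_\zeta=\exp(\zeta k)\gamma$, $\zeta\in\C$, all have the
same endpoints. Choose $c'<c$ such that these endpoints lie in
$\{P\le c'\}$. The set of the $\zeta$ for which $\gamma_\zeta$ lies in $D$
is open. It is also the set for which $\gamma_\zeta$ lies in $\{P\le c'\}$,
so it is closed, and it equals $\C$. Hence $\phi(\zeta)=\gamma_\zeta(t_0)$
is an entire curve in $D$ with $\phi'(0)\ne0$. By \eqref{psh},
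$P\circ\phi$ is a bounded nonconstant subharmonic function on $\C$, which is
impossible.
\end{demo}

\section{Uniqueness}\label{s3}

\subsection{The method for BSDEs}

Given two solutions of \eqref{bsde}, the scheme of \cite{B2} is to show that
\begin{equation}\label{scheme}
e^{A_t}\,\Phi(X_t,X'_t),\qquad
A_t=\lambda t+\mu\int_0^t(|Z_s|^2+|Z'_s|^2)\,ds,
\end{equation}
is a submartingale for some function $\Phi\approx\delta^p$. The constant
$\mu$ must be large enough to absorb the negative part of $\Hess\Phi$, and
small enough for $e^{A_T}$ to be integrable. The second requirement is
governed by the following form of the integrability lemma of \cite{B1,B2}.

\begin{slemma}\label{expo}
There is $\alpha>0$, depending only on $B$, such that every $B$-valued
solution of \eqref{bsde} satisfies
$$\E\Big[\exp\Big(\alpha\int_t^T|Z_s|^2ds\Big)\Bigm|\cF_t\Big]
\le C(B,L,T).$$
\end{slemma}

\begin{demo}
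The function $\chi=c-F$ satisfies $1\le\chi\le c$ on $B$. By Lemma
\ref{hessF}, its Hessian is negative definite there. Since
$|f|\le L(1+|Z|)$, It\^o's formula shows that the drift of $\chi(X_t)$ is at
most $(-\alpha|Z_t|^2+\lambda_0)\chi(X_t)$, with $\alpha=\alpha(B)>0$ and
$\lambda_0=\lambda_0(B,L)$. So
$\chi(X_t)\exp(\alpha\int_0^t|Z_s|^2ds-\lambda_0t)$ is a positive
supermartingale, and the estimate follows.
\end{demo}

We have no useful lower bound on $\alpha$. We shall therefore take for
$\Phi$ a small perturbation of a convex function. This function is built
first on the tangent bundle, and then on the product.

\subsection{A convex function on the tangent bundle}

A \emph{disc} is a holomorphic map $\phi$ from the open unit disc of $\C$
into $D$. For $z\in D$ and $V\in T_zM_\C$, put
$$q(z,V)=\inf\big\{\sup P\circ\phi:\ \phi\ \hbox{is a disc},\
\phi(0)=z,\ \phi'(0)=V\big\},$$
and put $q(z,V)=c$ if there is no such disc. Thus $q\le c$.

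\begin{slemma}\label{q}
There are positive constants $C_1$, $C_2$ and $r_0$ such that:

(a) $q(z,V)\le q(z,\lambda V)\le q(z,V)+C_1\log\lambda$ for $\lambda\ge1$;

(b) $q(z,V)=c$ if $|V|\ge C_2$, and $q(z,V)\le c-1$ if $z\in D_0$ and
$|V|\le r_0$;

(c) $q$ is upper semicontinuous on $\{V\ne0\}$;

(d) if $J$ is a Jacobi field along a geodesic $\gamma$ in $D$, then
$q(\gamma(t),J(t))$ is convex on every interval where it is smaller than $c$.
\end{slemma}

\begin{demo}
(a) For the first inequality, replace $\phi(\zeta)$ by $\phi(\zeta/\lambda)$.
For the second, let $\phi$ be a disc for $(z,V)$ with
$\sup P\circ\phi+C_1\log\lambda<c$, where $C_1=C_0\sup_D|dP|$. If there is
none, the inequality is trivial. By Lemma \ref{speed}, the derivative of $P$
along the geodesic $t\mapsto\exp_z(t\log_z\phi(\zeta))$ is at most $C_1/t$
as long as this geodesic stays in $D$. Hence it stays in $D$ up to time
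$\lambda$. So $\exp_z(\lambda\log_z\phi)$ is a disc for $(z,\lambda V)$, on
which $P\le\sup P\circ\phi+C_1\log\lambda$.

(b) The map $b\,o\mapsto\Ad_b\,\theta\,\Ad_b^{-1}$ is a holomorphic
immersion of $M_\C$ into ${\rm End}(\gg_\C)$, and $D$ is relatively compact.
Cauchy's inequality therefore bounds $|\phi'(0)|$ uniformly over all discs.
For the second assertion, use the disc $\zeta\mapsto\exp_z(\zeta V)$.

(c) Let $\phi$ be a disc for $(z,V)$ with $\sup P\circ\phi<c'\le c$. For
$(z',V')$ near $(z,V)$, choose a complex linear map
$I:T_zM_\C\to T_{z'}M_\C$ with $IV=V'$ which is near the identity in a local
trivialization. This is possible because $V\ne0$. By Lemma \ref{speed},
$\log_z\phi$ is bounded, so $\exp_{z'}(I\log_z\phi)$ is uniformly close to
$\phi$. It is thus a disc for $(z',V')$ on which $\sup P<c'$.

(d) After an affine change of parameter, it suffices to prove the convexity
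inequality between the times $0$ and $1$. Let $\phi_0$ and $\phi_1$ be discs
for $(\gamma(0),J(0))$ and $(\gamma(1),J(1))$. By Proposition \ref{geod},
$\phi_t=m_t(\phi_0,\phi_1)$ is a disc and $\phi_t(0)=\gamma(t)$. The field
$t\mapsto\phi_t'(0)$ is a Jacobi field with the same end values as $J$. It
equals $J$, because the endpoints are not conjugate. Finally,
$$P\circ\phi_t\le(1-t)\,P\circ\phi_0+t\,P\circ\phi_1$$
by convexity of $P$. Take the supremum over the unit disc, and then the
infimum over $\phi_0$ and $\phi_1$.
\end{demo}

We now make $q$ homogeneous. Fix an even integer $p>C_1$. For $z\in D_0$,
put $\Theta(z,0)=0$ and
$$\Theta(z,V)=\sup_{s>0}\;s^{-p}\big(q(z,sV)-c+1\big),\qquad V\ne0.$$

\begin{sprop}\label{theta}
The function $\Theta$ is upper semicontinuous and satisfies
\begin{equation}\label{thb}
(|V|/C_2)^p\le\Theta(z,V)\le(|V|/r_0)^p.
\end{equation}
For every Jacobi field $J$ along a geodesic $\gamma$ in $D_0$, the function
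$\vartheta(t)=\Theta(\gamma(t),J(t))$ is convex.
\end{sprop}

\begin{demo}
Let $V\ne0$. By Lemma \ref{q}(b), the supremum may be restricted to the
compact range $r_0\le s|V|\le C_2$, and \eqref{thb} holds. By (c), the
supremum is attained and $\Theta$ is upper semicontinuous on $\{V\ne0\}$.
Continuity at $V=0$ follows from \eqref{thb}.

Let $s_*$ be a maximizer, and put $h=q(z,s_*V)-c+1>0$. Comparing with
$s=s_*/\lambda$ and using (a), we get
$$\lambda^p(h-C_1\log\lambda)\le h,\qquad\lambda\ge1.$$
Differentiation at $\lambda=1$ gives $ph\le C_1$. Hence $h<1$, that is,
\begin{equation}\label{inside}
q(z,s_*V)<c.
\end{equation}

Let $t_0$ be an interior time. If $J(t_0)\ne0$, let $s_*$ be a maximizer for
$(\gamma(t_0),J(t_0))$. By \eqref{inside}, (c) and (d), the function
$$t\mapsto s_*^{-p}\big(q(\gamma(t),s_*J(t))-c+1\big)$$
is convex near $t_0$. It is at most $\vartheta$, with equality at $t_0$. If
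$J(t_0)=0$, the zero function has the same properties.

This implies that $\vartheta$ is convex. Otherwise there is an affine
function $l$ such that, on some compact interval, $\vartheta-l$ vanishes at
the endpoints and has a positive supremum. By upper semicontinuity there is
a last point $t_0$ where this supremum is attained. Let $\vartheta_0$ be the
convex minorant found above at $t_0$. Then $\vartheta_0-l$ has a local
maximum at $t_0$, so it is constant near $t_0$. Hence $\vartheta-l$ also
attains its supremum to the right of $t_0$, a contradiction.
\end{demo}

\subsection{The two-point function}

For $x,y\in D_0$, put
$$\Psi(x,y)=\inf\int_0^1\Theta(\beta(s),\beta'(s))\,ds,$$
where the infimum is taken over the smooth paths $\beta$ from $x$ to $y$ in
$D_0$.

\bigskip
\noindent{\sl Proof of Theorem \ref{main}(i)}.\
By \eqref{thb} and Jensen's inequality, $\Psi\ge d^p/C$. The path
$\beta(s)=m_s(x,y)$ stays in $D_0$. Its velocity is a smooth function of
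$(s,x,y)\in[0,1]\times D\times D$ which vanishes for $x=y$. As $D_0$ is
relatively compact in $D$, this velocity is at most $C\,d(x,y)$. Hence
$\Psi\le Cd^p$.

Let $(x_t,y_t)$, $0\le t\le1$, be a geodesic in $D_0\times D_0$. Let
$\beta_0$ join $x_0$ to $y_0$, and let $\beta_1$ join $x_1$ to $y_1$, both
in $D_0$. Then $\beta_t=m_t(\beta_0,\beta_1)$ joins $x_t$ to $y_t$ in $D_0$.
For each $s$, the field $t\mapsto\beta_t'(s)$ is a Jacobi field along the
geodesic $t\mapsto\beta_t(s)$. By Proposition \ref{theta},
$$\Psi(x_t,y_t)\le(1-t)\int_0^1\Theta(\beta_0,\beta_0')\,ds
+t\int_0^1\Theta(\beta_1,\beta_1')\,ds.$$
Taking the infimum shows that $\Psi$ is convex.

Finally, restrict $\Psi$ to $O\times O$. The submanifold $O$ is totally
geodesic and is relatively compact in $\cO$. So the restriction is convex,
and $d\approx\delta$ on it.\hfill$\square$

\bigskip
The function $\Psi$ need not be smooth, so we regularize it. We use normal
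coordinates, in which $|x-x'|\approx\delta(x,x')$ on $O$.

\begin{slemma}\label{smooth}
For small $\ep>0$ there are smooth, nonnegative, convex functions
$\Psi_\ep$, defined on a fixed neighbourhood of $B\times B$, such that
$|\Psi_\ep-\Psi|\le C\ep$. Moreover, for $x,x'\in B$ and
$\rho=|x-x'|+\ep$,
\begin{equation}\label{grad}
|D\Psi_\ep(x,x')(e,e')|\le C\big(\rho^p|e|+\rho^{p-1}|e-e'|\big).
\end{equation}
\end{slemma}

\begin{demo}
Being bounded and convex, $\Psi$ is Lipschitz on compact subsets of
$O\times O$. Let $\Psi_\ep(x,x')$ be the average of $\Psi(gx,g'x')$ against
a smooth probability density on $G_c\times G_c$, carried by isometries which
move every point by at most $\ep$. This function is smooth because $G_c$
acts transitively, and convex because isometries preserve geodesics. On a
fixed neighbourhood of $B\times B$ we have $|\Psi_\ep-\Psi|\le C\ep$ and
$0\le\Psi_\ep\le C(\delta+\ep)^p$.

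By homogeneity, it suffices to bound the left side of \eqref{grad} by
$C\rho^p$ when $|e|\le1$ and $|e-e'|\le\rho$. Consider the geodesics with
initial data $(x,e)$ and $(x',e')$. On a fixed interval $[-t_0,t_0]$, they
stay close to $B$ and within $C\rho$ of each other. Along them, $\Psi_\ep$
is a convex function of $t$ with values in $[0,C\rho^p]$. Its derivative at
$0$ is therefore at most $C\rho^p/t_0$ in absolute value.
\end{demo}

\subsection{The submartingale}

\noindent{\sl Proof of Theorem \ref{main}(iv)}.\
Write $h=x-x'$ and $\Sigma=|z|^2+|z'|^2$. On $B\times B$ we have
$$|\Gamma(x)(z,z)-\Gamma(x')(z',z')|
\le C\big(|h|\Sigma+|z-z'|\sqrt\Sigma\big).$$
By Young's inequality, the Hessian of $|h|^p$ for the product connection
satisfies
\begin{equation}\label{hp}
\Hess|h|^p\big((z,z'),(z,z')\big)\ge|h|^{p-2}|z-z'|^2-C_3|h|^p\Sigma.
\end{equation}
Also $|h|^p\le C_4\Psi$. The constants $C_3$ and $C_4$ depend only on $B$.
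Choose $\nu\in(0,1]$ so small that
$$\mu:=(C_3+1)\,C_4\,\nu\le\alpha/4,$$
where $\alpha$ is given by Lemma \ref{expo}, and put
$$\Phi_\ep=\Psi_\ep+\nu|h|^p.$$

The bound \eqref{grad} also holds for $|h|^p$. By \eqref{lip}, it gives
\begin{align*}
\big|D\Phi_\ep\big(f(t,x,z),f(t,x',z')\big)\big|
&\le C|h|^p(1+\sqrt\Sigma)+C|h|^{p-1}|z-z'|+C\ep(1+\Sigma)\\
&\le\frac\nu2|h|^{p-2}|z-z'|^2+(\nu\Sigma+C)|h|^p+C\ep(1+\Sigma).
\end{align*}
We combine this with \eqref{hp} and with $\Hess\Psi_\ep\ge0$ in It\^o's
formula. Evaluating $h$ and $\Sigma$ along the two solutions, we find that
the drift of $\Phi_\ep(X_t,X'_t)$ is at least
$$-\big((C_3+1)\nu\Sigma+C\big)|h|^p-C\ep(1+\Sigma).$$
Since $|h|^p\le C_4\Phi_\ep+C\ep$, this is at least
$-(\lambda+\mu\Sigma)(\Phi_\ep+C_5\ep)$ for some constants $\lambda>0$ and
$C_5$ which do not depend on $\ep$. With $A$ as in \eqref{scheme}, the
process
$$e^{A_t}\big(\Phi_\ep(X_t,X'_t)+C_5\ep\big)$$
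is therefore a local submartingale.

Because $4\mu\le\alpha$, Lemma \ref{expo} and the Cauchy--Schwarz inequality
give $\E[e^{2(A_T-A_t)}\mid\cF_t]\le C$. So the above process, which is
dominated by $Ce^{A_T}$, is a submartingale. Letting $\ep\to0$, we obtain
$$\delta^p(X_t,X'_t)\le C\,\E\big[e^{A_T-A_t}\delta^p(U,U')\mid\cF_t\big]
\le C\,\E\big[\delta^{2p}(U,U')\mid\cF_t\big]^{1/2}.$$
This is the required estimate.\hfill$\square$

\section{Optimality}\label{s4}

\noindent{\sl Proof of Theorem \ref{sharp}}.\
We identify ${\cal C}$ with a subset of $\gp$. The average of a $K$-orbit is
a fixed vector, hence zero, so $0\in{\cal C}$. Therefore ${\cal C}$ contains
some $H_0$ with $\|\ad H_0\|=\pi/2$. Choose a maximal abelian subspace of
$\gp$ containing $H_0$, and a restricted root $\beta$ with
$\beta(H_0)=\pi/2$. Let $H_\beta$ be its coroot, so that
$\beta(H_\beta)=2$, and write
$$H_0=H_1+\frac\pi4H_\beta,\qquad\beta(H_1)=0.$$
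The reflection associated with $\beta$ is induced by an element of $K$ and
sends $H_0$ to $H_1-\frac\pi4H_\beta$. By convexity,
\begin{equation}\label{seg}
H_1+\frac\tau2H_\beta\in{\cal C}\qquad\hbox{for }|\tau|\le\pi/2.
\end{equation}

Complete $H_\beta$ to an $\mathfrak{sl}_2$-triple $(H_\beta,e,-\theta e)$,
with $e$ in the root space of $\beta$. This triple commutes with $H_1$. It
defines a homomorphism $SU(2)\to G_c$ which sends $SO(2)$ into $K$, and a
totally geodesic immersion $j$ of the unit sphere $SU(2)/SO(2)$ into $M$
which sends the north pole to $o$. The map $\exp(iH_1)\circ j$ is again a
totally geodesic immersion. It sends the parallel at distance $\tau$ from
the north pole onto the $SO(2)$-orbit of
$\exp(i(H_1+\frac\tau2H_\beta))\,o$. By \eqref{seg}, it sends the closed
northern hemisphere into $\exp_o{\cal C}$.

Two opposite points of the equator are joined, within this hemisphere, by a
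half of the equator and by the half circle through the pole. The images
$\gamma,\gamma':[-1,1]\to\exp_o{\cal C}$ of these curves are geodesics with
the same endpoints and different initial velocities.

They are distinct harmonic maps with the same boundary values. Taking the
product of $[-1,1]$ with a torus gives examples in every dimension. Finally,
let $w$ be a real continuous martingale in $[-1,1]$ with $w_0=0$ and
$|w_T|=1$. Then $\gamma(w)$ and $\gamma'(w)$ are distinct martingales with
the same terminal value.\hfill$\square$

\section{Applications}\label{s5}

\subsection{The martingale case}

Let $X$ and $X'$ be $B$-valued martingales. The pair $(X,X')$ is a
martingale in $M\times M$, so $\Psi_\ep(X,X')$ is a bounded submartingale.
Letting $\ep\to0$ gives
$$\Psi(X_t,X'_t)\le\E[\Psi(X_T,X'_T)\mid\cF_t],$$
which proves Theorem \ref{main}(ii).

Existence then follows from known results. The conjugation of $G_\C$ with
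respect to $G_c$ induces the affine involution $(v,H)\mapsto(-v,H)$ of
$\Xi$. It preserves $P$, and its fixed set is $\cO$. By Proposition
\ref{geod}, the geodesic between two points of $\cO\cap D$ is fixed by this
involution, so it lies in $\cO$. Hence the compact sets
$\{x\in\cO:F(x)\le b\}$, which exhaust $\cO$, are geodesically convex. They
have convex geometry by Theorem \ref{main}(i). Arnaudon \cite{A} proved
that, when all real martingales of the filtration are continuous, every
random variable with values in a compact convex set with convex geometry is
the terminal value of a martingale in that set. On such a filtration, the
terminal value problem is thus well posed in each of these sets. We do not
study existence for \eqref{bsde} with a nonzero drift.

\subsection{Application to nonlinear PDEs}

Let $u,u'\in W^{1,2}(N,B)$ be weakly harmonic. Then $(u,u')$ is a weakly
harmonic map into $M\times M$. Test its equation with the vector field
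$\varphi\,\nabla\Psi_\ep(u,u')$, where $\varphi\ge0$ is smooth with compact
support in the interior of $N$. Since $\Psi_\ep$ is convex, we get
$$\int_N\langle\nabla\varphi,\nabla(\Psi_\ep(u,u'))\rangle\le0.$$
So $\Psi_\ep(u,u')\in W^{1,2}(N)$ is weakly subharmonic, and it is bounded
by the essential supremum of its trace. Letting $\ep\to0$ and using
$\Psi\approx\delta^p$ proves Theorem \ref{main}(iii).

For two classical $B$-valued solutions of the harmonic map heat flow,
$\Psi_\ep(u,u')$ is a subsolution of the heat equation. The same estimate
therefore holds with the parabolic boundary in place of $\partial N$, and
its constant does not depend on the length of the time interval.

\subsection{A Liouville theorem}

Kendall's argument for regular balls \cite{K1} now applies to $\cO$.

\begin{sprop}
Let $N$ be a connected Riemannian manifold without boundary on which all
bounded harmonic functions are constant. Then every smooth harmonic map $u$
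from $N$ into a compact subset $B$ of $\cO$ is constant.
\end{sprop}

\begin{demo}
Let $w$ be a Brownian motion on $N$ starting at $x$. Then $u(w)$ is a
$B$-valued martingale. Since $F$ is bounded and strictly convex on $B$, its
quadratic variation is integrable, so $u(w)$ has a limit $Y$ at the lifetime
of $w$. For a continuous function $\varphi$ on $B$, the function
$x\mapsto\E_x\varphi(Y)$ is bounded and harmonic, hence constant. Along the
path of $w$ it converges to $\varphi(Y)$. So $Y$ is a.s.\ equal to a point
$y$ which does not depend on $x$. By the submartingale property,
$\Psi(u(x),y)\le\E_x\Psi(Y,y)=0$, and $u\equiv y$.
\end{demo}

\end{document}
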